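\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\GR}{\Gamma_{\mathbf R}}
\newcommand{\e}{\mathbf e}
\newcommand{\Dir}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{On double-periodic solutions of the infinite\\ two-dimensional Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth real double-periodic solution of the infinite
two-dimensional Toda lattice is algebro-geometric. Nothing is assumed about
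its dependence on the lattice site, not even boundedness. The solutions are
exactly those given by Baker--Akhiezer functions on real curves of dividing
type, with finitely many glueing conditions and explicit positivity and
periodicity constraints. In particular, every real time-periodic motion of
the ordinary infinite Toda chain is finite-gap.
\end{abstract}

\section{Introduction}

A second order difference operator is called finite-gap if it commutes with a
difference operator that is not a polynomial in it. Its eigenfunctions then
live on an algebraic curve with two marked points \cite{Mum,Kr78}. Periodic
coefficients are sufficient for this, but they are not necessary. The
difference Lam\'e operators of \cite{KZ}, whose spectral curves were found
explicitly in \cite{Z}, are finite-gap for irrational lattice spacing. One
would like to know what forces a spectral curve to be algebraic when there is
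no periodicity along the lattice.

The isospectral deformations of all these operators are reductions of the
two-dimensional Toda lattice
\begin{equation}\label{toda}
\p\pb\log V_n=V_{n+1}-2V_n+V_{n-1},\qquad n\in\ZZ ,
\end{equation}
where $\p=\p/\p z$. The same system describes the chain of Laplace
transformations of a Schr\"odinger operator in a magnetic field, $V_n$ being
the potential of the $n$-th operator \cite{NV}. Krichever \cite{Kr81}
constructed its theta-functional solutions. We consider the converse problem.
Suppose that all $V_n$ are smooth, positive and periodic with respect to one
lattice $\Lambda\subset\CC$. Does the solution come from an algebraic curve?
For a single operator there is no such statement: the curve of its zero energy
Bloch functions, the Fermi curve \cite{DKN}, has in general infinite genus
\cite{Kr89}.

The answer is known to be positive for {\it cyclic} chains, $V_{n+N}=V_n$.
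For $N=2$ this is the theorem of Pinkall--Sterling and Hitchin on the
sinh-Gordon equation, which led to the classification of constant mean
curvature tori \cite{PS,Hit,Bob}. For arbitrary $N$ it was proved by Bolton,
Pedit and Woodward \cite{BPW} and by Novikov and Veselov
\cite[Proposition 2]{NV}. Harmonic tori in finite-dimensional spheres and
projective spaces were treated in \cite{Bur,McI} and, by means of Fermi
curves, in \cite{KN}. In all these cases one has an elliptic system with
{\it finitely many} unknown functions on a torus. Its linearization has a
finite-dimensional kernel, so some higher flow is stationary. For the infinite
chain this argument is not available.

We prove that the answer is positive for the infinite chain, with no condition
on the dependence of $V_n$ on $n$. The Fermi curve always has finite genus
(Theorem \ref{curve}), and we give a necessary and sufficient description of
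all solutions in terms of spectral data (Theorem \ref{main}). It follows that
each solution is bounded above and below uniformly in $n$ and carries a
commutative ring of difference operators. Solutions independent of
$\mathrm{Im}\,z$ are the time-periodic motions of the ordinary Toda chain.
Finite-gap motions of this kind were constructed in \cite{DKV}; we find that
every time-periodic motion is finite-gap.

The proof uses the Fermi curve directly. Far away, this curve consists of two
sheets which may be joined by a handle at each of infinitely many resonances.
We show that a Bloch function with non-unitary multipliers is, generically,
square-summable either as $n\to+\infty$ or as $n\to-\infty$, as in Weyl's
theory of Jacobi matrices. The two sheets realize opposite alternatives, so no
handle can join them.

Section 2 establishes this alternative. In Section 3 we deduce that the Fermi
curve is algebraic. The classification is in Section 4, and its consequences
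for difference operators are in Section 5. Two analytic statements are proved
in Appendix A. Appendix B contains examples.

\section{The linear problem and a Weyl alternative}

Let $V_n>0$ be smooth $\Lambda$-periodic functions satisfying (\ref{toda}).
We write $\langle f\rangle$ for the mean of $f$ over $\CC/\Lambda$. The
sequence $\langle V_n\rangle$ is positive and linear in $n$, hence constant.
So there is a real periodic function $\varphi_0$ with
$\p\pb\varphi_0=V_0-V_{-1}$ and $\varphi_0(0)=0$. Defining the other
$\varphi_n$ by the first formula below, we have
\begin{equation}\label{phi}
V_n=e^{\varphi_{n+1}-\varphi_n},\qquad \p\pb\varphi_n=V_n-V_{n-1}.
\end{equation}
This is the compatibility condition of the linear problem
\begin{equation}\label{lin}
\p\psi_n=\psi_{n+1}+(\p\varphi_n)\psi_n,\qquad
\pb\psi_n=-V_{n-1}\psi_{n-1}.
\end{equation}
A sequence $\psi=(\psi_n)$ of smooth functions on $\CC$ satisfying (\ref{lin})
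will be called a {\it wave}. The functions $a=\psi_0$,
$b=e^{-\varphi_{-1}}\psi_{-1}$ obey the Dirac equation
\begin{equation}\label{dirac}
\pb a+ub=0,\qquad \p b-va=0,\qquad u=e^{\varphi_0},\quad v=e^{-\varphi_{-1}}.
\end{equation}
Conversely, each solution of (\ref{dirac}) extends to a unique wave. One
defines $\psi_1,\psi_2,\ldots$ by the first equation in (\ref{lin}) and
$\psi_{-2},\psi_{-3},\ldots$ by the second; the remaining equations follow
from (\ref{phi}) by induction. Eliminating $b$, we see that waves also
correspond to zero modes $\psi_0$ of the magnetic Schr\"odinger operator
$\pb(\p-\p\varphi_0)+V_0$.

For two waves $\psi,\phi$ put
\begin{equation}\label{j}
j_n(\psi,\phi)=e^{-\varphi_{n-1}}\bigl(\psi_n\bar\phi_{n-1}\,dz
+\psi_{n-1}\bar\phi_n\,d\bar z\bigr).
\end{equation}
Direct differentiation gives
\begin{equation}\label{dj}
dj_n=0,\qquad d\bigl(e^{-\varphi_n}\psi_n\bar\phi_n\bigr)=j_{n+1}-j_n .
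\end{equation}
Here $\psi$ may take values in a Hilbert space. Our scalar products are linear
in the first argument.

The next two statements are proved in Appendix A.

\begin{lem}\label{uc}
If a wave satisfies $\psi_n(z_0)=0$ for all $n$ at some point $z_0$, then
$\psi=0$.
\end{lem}

\begin{prop}\label{frame}
(i) There are a wave $\e=(\e_n)$ with values in a Hilbert space $\mathcal H$
and a unitary representation $\gamma\mapsto M_\gamma$ of $\Lambda$ in
$\mathcal H$ such that, for each $z$, the vectors $\e_n(z)$ form an orthogonal
basis of $\mathcal H$, and
$$
\|\e_n\|^2=e^{\varphi_n},\qquad \e_n(z+\gamma)=M_\gamma\e_n(z).
$$
(ii) If $\psi$ is a wave and $\sum_n e^{-\varphi_n}|\psi_n|^2$ is locally
bounded, then this sum is constant outside a discrete set.
\end{prop}

We shall use twice the following observation. Let $\omega$ be a closed
vector-valued 1-form on $\CC$ with $\omega(z+\gamma)=R_\gamma\omega(z)$, where
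$R$ is a representation of $\Lambda$ by bounded operators. If $1-R_{\gamma_0}$
is invertible for some $\gamma_0$, then
\begin{equation}\label{prim}
G(z)=(1-R_{\gamma_0})^{-1}\int_z^{z+\gamma_0}\omega
\end{equation}
is the unique function with $dG=-\omega$ and $G(z+\gamma)=R_\gamma G(z)$ for
all $\gamma\in\Lambda$.

A wave is {\it double-Bloch} with multiplier
$\chi\in\mathrm{Hom}(\Lambda,\CC^*)$ if $\psi(z+\gamma)=\chi_\gamma\psi(z)$.
Let $\psi$ be such a wave, and let $\chi$ be non-unitary. Apply (\ref{prim})
to $\omega=j_N(\e,\psi)$, $R_\gamma=\bar\chi_\gamma M_\gamma$, with
$|\chi_{\gamma_0}|\ne1$, and call the result $G_N=G_N[\psi]$. By (\ref{dj})
and uniqueness,
$$
G_N-G_{N+1}=e^{-\varphi_N}\bar\psi_N\,\e_N .
$$
Therefore the functions
\begin{equation}\label{split}
\psi_n^+=\langle\e_n,G_N\rangle\quad(N\le n),\qquad
\psi_n^-=-\langle\e_n,G_N\rangle\quad(N>n)
\end{equation}
do not depend on $N$, and $\psi=\psi^++\psi^-$. Since $dG_N$ is a combination
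of $\e_N$ and $\e_{N-1}$, we may treat $G_N$ as a constant when
differentiating (\ref{split}) with $|N-n|\ge2$. Hence $\psi^\pm$ are waves.
They have the multiplier $\chi$, and Parseval's identity reads
\begin{equation}\label{pars}
\|G_0\|^2=\sum_{n\ge0}e^{-\varphi_n}|\psi_n^+|^2
+\sum_{n<0}e^{-\varphi_n}|\psi_n^-|^2 .
\end{equation}
We say that $\psi$ has {\it type} $+$ if $\psi=\psi^+$, and {\it type} $-$ if
$\psi=\psi^-$.

\begin{prop}\label{weyl}
The following holds for double-Bloch waves with non-unitary multipliers.

(i) Non-zero waves with the same multiplier and opposite types are linearly
independent.

(ii) Let $\psi(s)$ be a holomorphic family of non-zero waves with multipliers
$\chi(s)$, where $s$ runs over a disc. Suppose that for all but countably many
$s$ the space of waves with multiplier $\chi(s)$ is one-dimensional. Then
either all $\psi(s)$ have type $+$, or all have type $-$.

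(iii) If $\psi$ and $\phi$ have the same type and multipliers $\chi$ and
$\bar\chi^{-1}$, then the form $j_0(\psi,\phi)$ is exact on $\CC/\Lambda$.
\end{prop}

\begin{proof}
Part (i) holds because $\psi\mapsto\psi^+$ is linear for fixed $\chi$.

(ii) If the space is one-dimensional, then $\psi^+=c\psi$ and
$\psi^-=(1-c)\psi$. Suppose $c\ne0,1$. By (\ref{pars}) the sum
$\sum_n e^{-\varphi_n}|\psi_n|^2$ is locally bounded, so it equals a positive
constant outside a discrete set. But translation by $\gamma$ multiplies it by
$|\chi_\gamma|^2$, a contradiction. Thus $\psi^+(s)$ or $\psi^-(s)$ vanishes
for all but countably many $s$. Both are holomorphic in $s$ by (\ref{prim})
and (\ref{split}), so one of them vanishes identically.

(iii) The function $\langle G_0[\phi],G_0[\psi]\rangle$ is periodic. For type
$+$ we have $\langle\e_0,G_0[\psi]\rangle=\psi_0$ and
$\langle\e_{-1},G_0[\psi]\rangle=0$, and likewise for $\phi$. So the
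differential of this function is $-j_0(\psi,\phi)$. For type $-$ the two
products are $0$ and $-\psi_{-1}$, and the differential is $j_0(\psi,\phi)$.
\end{proof}

\section{Double-Bloch waves and the spectral curve}

The {\it Fermi curve} $\F\subset\mathrm{Hom}(\Lambda,\CC^*)\cong(\CC^*)^2$ is
the set of multipliers of non-zero double-Bloch waves. Write
$\chi_\gamma=e^{\lambda\gamma+\mu\bar\gamma}$. The pair $(\lambda,\mu)$ is
defined up to adding $(\kappa,-\bar\kappa)$, where $\kappa$ belongs to the
lattice $\Lambda^*$ of those numbers for which
$E_\kappa=e^{\kappa z-\bar\kappa\bar z}$ is $\Lambda$-periodic. The multiplier
is unitary if and only if $\lambda+\bar\mu=0$. After removing the factor
$e^{\lambda z+\mu\bar z}$ from $(a,b)$, the waves with multiplier $\chi$ form
the kernel of the operator
$$
\Dir(\lambda,\mu)=\begin{pmatrix}\pb+\mu&u\\-v&\p+\lambda\end{pmatrix}
$$
in $L^2(\CC/\Lambda)^2$. It is elliptic of index zero, and
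\begin{equation}\label{adj}
J\,\Dir(\lambda,\mu)^*J^{-1}=-\Dir(-\bar\mu,-\bar\lambda),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
So the involution $\sigma:(\lambda,\mu)\mapsto(-\bar\mu,-\bar\lambda)$, that
is, $\chi\mapsto\bar\chi^{-1}$, preserves $\F$ and the dimension of the
kernel.

We use two standard facts on holomorphic Fredholm families (see
\cite[Section 3]{BPP}). The set $\F$ is locally the zero set of one
holomorphic function. Over a one-dimensional base, the kernels have constant
dimension outside a discrete set and extend across it as a holomorphic
subbundle. By elliptic regularity, its sections are holomorphic with values in
$C^\infty$.

\begin{theorem}\label{curve}
The normalization of $\F$ is $\Sigma=\Gamma\setminus\{\infty_+,\infty_-\}$,
where $\Gamma$ is a compact connected Riemann surface. The fixed set $\GR$ of
$\sigma$ divides $\Gamma$ into two parts $\Gamma_\pm\ni\infty_\pm$, which are
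interchanged by $\sigma$.

The double-Bloch wave $\psi_n(z,P)$ normalized by $\psi_0(0,P)=1$ is
meromorphic in $P\in\Sigma$. Its poles are bounded by a finite divisor $D$
independent of $n,z$. There are local parameters $k_\pm^{-1}$ at $\infty_\pm$,
with $k_-\circ\sigma=-\bar k_+$, such that
\begin{equation}\label{asym}
\psi_n=k_+^{\,n}e^{k_+z}\bigl(1+O(k_+^{-1})\bigr),\qquad
\psi_n=e^{\varphi_n}(-k_-)^{-n}e^{k_-\bar z}\bigl(1+O(k_-^{-1})\bigr)
\end{equation}
near $\infty_+$ and $\infty_-$ respectively. The expressions in brackets are
holomorphic at $\infty_\pm$.
\end{theorem}

We first compare $\Dir$ with the free operator $\Dir^0$, for which $u=v=0$.
The use of weak convergence in the next lemma follows Schmidt \cite{Sch}; see
also \cite{Kr89,BPP}. Let $\Theta_\kappa=\mathrm{diag}(1,E_{-\kappa})$.

\begin{lem}\label{resolv}
Let $(\lambda,\mu)$ run over a compact set on which $\Dir^0(\lambda,\mu)$ is
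invertible. Then $\Theta_\kappa^{-1}\Dir(\lambda+\kappa,\mu)\Theta_\kappa$ is
invertible for large $\kappa\in\Lambda^*$. As $\kappa\to\infty$, its inverse
tends to $\Dir^0(\lambda,\mu)^{-1}$ in norm, uniformly on this set.
\end{lem}

\begin{proof}
The operator equals $\Dir^0(\lambda,\mu)+Y_\kappa$, where $Y_\kappa$ has the
off-diagonal entries $uE_{-\kappa}$ and $-vE_\kappa$. These are uniformly
bounded and tend weakly to zero. Since $R=\Dir^0(\lambda,\mu)^{-1}$ is
compact, $\|RY_\kappa R\|\to0$. The inverse in question is
$(1-(RY_\kappa)^2)^{-1}(R-RY_\kappa R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Put $t=\lambda-\mu$. The point $(t+\mu,\mu)$ lies on $\F$ if and only if
$-\mu$ is an eigenvalue of $\Dir(t,0)$. The eigenvalues of $\Dir^0(t,0)$ are
the numbers $\bar\kappa$ and $t-\kappa$, $\kappa\in\Lambda^*$. Fix
$\varepsilon>0$ such that non-zero vectors of $\Lambda^*$ are longer than
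$10\varepsilon$. Applying Lemma \ref{resolv} to Riesz projections, we get the
following for large $|t|$.

(A) In the connected domain $\mathcal U$ where $|t|$ is large and
$\mathrm{dist}(t,\Lambda^*)>\varepsilon$, there is exactly one eigenvalue
$-\mu(t)$ of modulus less than $\varepsilon/2$, and it is simple. As
$t\to\infty$ in $\mathcal U$, $\mu(t)\to0$, and its Riesz projection $\pi(t)$
tends to the orthogonal projection $\pi^0$ onto the constant vector $(1,0)$.

(B) For $|t-\kappa|<2\varepsilon$ there are exactly two eigenvalues of modulus
less than $3\varepsilon$, counted with multiplicity. On the circle
$|t-\kappa|=3\varepsilon/2$ they are $-\mu(t)$ and $t-\kappa+o(1)$. The second
has an eigenvector $\Theta_\kappa((0,1)+o(1))$, where $o(1)$ refers to the
$L^2$-norm as $\kappa\to\infty$.

All these points have non-unitary multipliers. By Proposition \ref{weyl}(ii),
the waves in (A) have one and the same type.

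{\it a) The second wave in (B) has the opposite type.} Take $t$ on the circle.
The second point has $\lambda=\kappa+o(1)$ and $\mu=\kappa-t+o(1)$. In terms
of the equivalent pair $(\lambda',\mu')=(\lambda-\kappa,\mu+\bar\kappa)$, its
wave $\psi$ is
$$
(a,b)=e^{\lambda'z+\mu'\bar z}\bigl((0,1)+o(1)\bigr).
$$
The point $\sigma(\lambda',\mu')\in\F$ has second coordinate $o(1)$ and
$t$-coordinate $-\kappa+\overline{(t-\kappa)}+o(1)$. So it is one of the
points in (A), and its wave $\phi$ is
$$
(a',b')=e^{-\bar\mu'z-\bar\lambda'\bar z}\bigl((1,0)+o(1)\bigr).
$$
In $j_0(\psi,\phi)=a\bar b'\,dz+b\bar a'\,d\bar z$, the coefficient of
$d\bar z$ has mean $1+o(1)$. This form is not exact, and Proposition
\ref{weyl}(iii) shows that $\psi$ and $\phi$ have opposite types.

{\it b) There are no handles.} Over the disc $|t-\kappa|<2\varepsilon$ the two
eigenvalues are those of a holomorphic $2\times2$ matrix. Away from the
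finitely many zeros of its discriminant they form an unramified two-sheeted
covering, on which the type is locally constant. By a) the covering is
disconnected. So both eigenvalues are holomorphic in the whole disc.

The two eigenlines also extend holomorphically, and they keep their types by
Proposition \ref{weyl}(ii). By Proposition \ref{weyl}(i) they remain distinct
where the eigenvalues coincide. Hence the projection $\pi(t)$ extends
holomorphically to the disc as well. The maximum principle now gives
$\mu(t)\to0$ and $\pi(t)\to\pi^0$ as $t\to\infty$ without restriction. Thus
$\mu(t)$ and $\pi(t)$ are holomorphic at $t=\infty$.

{\it c) Compactification.} Let $\F_+$ be the punctured disc
$t\mapsto(t+\mu(t),\mu(t))$, and let $\F_-=\sigma\F_+$. The second sheet in
(B) lies in $\F_-$ over the circle, hence over the whole disc. The waves on
$\F_+$ and $\F_-$ have opposite types and are generically unique. So $\F_+$
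and $\F_-$ meet only in a discrete set.

Every multiplier is represented by $(\lambda+\kappa,\mu)$ with $\lambda$ and
$\bar\mu$ in the Voronoi cell of $\Lambda^*$ centred at $0$. If it lies on
$\F$ and $\kappa$ is large, Lemma \ref{resolv} shows that
$|\mu|<\varepsilon/2$ or $|\lambda|<\varepsilon/2$. So this multiplier or its
image under $\sigma$ is described by (A), (B). Hence $\F=\F_+\cup\F_-$ outside
a compact set, and its normalization $\Sigma$ is compactified by two points
$\infty_\pm$. Put $k_+=\lambda$ on $\F_+$ and $k_-=\mu$ on $\F_-$.

Each component of $\Gamma$ contains $\infty_+$ or $\infty_-$, because
$(\CC^*)^2$ contains no compact curve. Therefore the kernel bundle on $\Sigma$
has rank one.

{\it d) The wave function.} Near $\infty_+$ the kernel bundle is spanned by
$\pi(t)(1,0)$. By (\ref{adj}), near $\infty_-$ it is spanned by
$J\pi(t)^*(1,0)$. These vectors are holomorphic at $\infty_\pm$, with values
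$(1,0)$ and $(0,-1)$. This holds in $C^\infty$, since the Laurent coefficients
in $C^\infty$ and in $L^2$ are the same.

The $\psi_n$ are obtained from $(a,b)$ by differentiation, so
$e^{-k_+z}\psi_n$ and $e^{-k_-\bar z}\psi_n$ are meromorphic at $\infty_+$ and
$\infty_-$. By (\ref{lin}), passing from $n$ to $n+1$ multiplies the leading
term by $k_+$ at $\infty_+$ and by $-V_n/k_-$ at $\infty_-$. Division by
$\psi_0(0)$ gives (\ref{asym}). We take for $D$ the divisor of zeros of the
functional $\psi\mapsto\psi_0(0)$ on the kernel bundle. There are no such
zeros near $\infty_\pm$, so $D$ is finite.

{\it e) Topology.} Suppose that the component containing $\infty_+$ does not
contain $\infty_-$. On it, $\psi_{-n}(0,P)$ is a meromorphic function with at
most $\deg D$ poles and a zero of order $n$, which is impossible for large
$n$. So $\Gamma$ is connected.

A point $P$ with unitary multiplier has the same image in $\F$ as $\sigma P$.
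So it lies on $\GR$, or over one of the finitely many unitary singular points
of $\F$. Elsewhere the type is locally constant, and it is different near
$\infty_+$ and near $\infty_-$. Thus $\GR$ separates these two points. Its
complement then has exactly two components, interchanged by $\sigma$.
\end{proof}

\paragraph{Remark}
In the language of \cite{NV}: if a double-periodic Schr\"odinger operator has
a Fermi curve of infinite genus, then its potential ceases to be positive
after finitely many direct or inverse Laplace transformations.

\section{Explicit description of all solutions}

For a function $F$ on a curve with an antiholomorphic involution $\sigma$, put
$F^\sigma(P)=\overline{F(\sigma P)}$. By {\it spectral data} for the lattice
$\Lambda$ we mean the following.

{\it a) The curve.} A compact connected Riemann surface $\Gamma$ of genus $g$,
with an antiholomorphic involution $\sigma$ whose fixed set $\GR$ divides it
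into two parts $\Gamma_\pm$. Points $\infty_+\in\Gamma_+$ and
$\infty_-=\sigma\infty_+$ are marked, with local parameters $k_\pm^{-1}$ such
that $k_-\circ\sigma=-\bar k_+$. We put $\Sigma=\Gamma\setminus\{\infty_\pm\}$
and orient $\GR$ as the boundary of $\Gamma_+$.

{\it b) The measure.} Effective divisors $D$ and $C$ on $\Sigma$, with
$\sigma C=C$ and $C\cap\GR=\emptyset$, and a meromorphic differential $\Omega$
such that
\begin{equation}\label{div}
(\Omega)=D+\sigma D-C-\infty_+-\infty_-,\qquad \res_{\infty_+}\Omega=1,
\end{equation}
and $\nu=\Omega/2\pi i$ is non-negative on $\GR$. Note that
$\deg D-g=\frac12\deg C$.

{\it c) The glueing conditions.} Let
$\mathcal J=\bigoplus_{Q\in C}\mathcal O(D)_Q/\mathcal O(D-C)_Q$, and let
$[F]\in\mathcal J$ be the jet of a function $F$. One fixes a subspace
$\mathcal S\subset\mathcal J$ of dimension $\frac12\deg C$ on which
$$
q([F])=-\sum_{Q\in C\cap\Gamma_+}\res_Q FF^\sigma\Omega\ \ge\ 0 .
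$$

{\it d) Periodicity.} For each $\gamma\in\Lambda$ there is a holomorphic
function $\chi_\gamma:\Sigma\to\CC^*$ which equals
$e^{k_+\gamma}(1+O(k_+^{-1}))$ near $\infty_+$ and
$e^{k_-\bar\gamma}(1+O(k_-^{-1}))$ near $\infty_-$, and satisfies
$\chi_\gamma\mathcal S=\mathcal S$.

For a finite divisor $D'$ on $\Sigma$, let $\B_z(D')$ be the space of
Baker--Akhiezer functions: $F$ is meromorphic on $\Sigma$, $(F)+D'\ge0$ there,
and $e^{-k_+z}F$, $e^{-k_-\bar z}F$ are meromorphic at $\infty_+$, $\infty_-$
respectively. Put
\begin{equation}\label{W}
\W_z=\{F\in\B_z(D):[F]\in\mathcal S\},\qquad
(F,G)=\res_{\infty_+}FG^\sigma\Omega .
\end{equation}
The residue theorem on $\Gamma_+$ gives, for $F\in\B_z(D)$,
\begin{equation}\label{norm}
(F,F)=\int_{\GR}|F|^2\nu+q([F]).
\end{equation}

\begin{theorem}\label{main}
For any spectral data a)--d), and any $n$ and $z$, there is a unique function
$\psi_n\in\W_z$ of the form (\ref{asym}). The functions $\varphi_n$ defined by
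(\ref{asym}) are smooth, real and $\Lambda$-periodic, and
$V_n=e^{\varphi_{n+1}-\varphi_n}$ solves (\ref{toda}).

Every smooth positive $\Lambda$-periodic solution of (\ref{toda}) is obtained
in this way.
\end{theorem}

The first part is the construction of \cite{Kr81} with glueing conditions, and
with a reality condition of the kind familiar from \cite{DN}. We include the
short argument.

\begin{proof}[Proof of the first part]
Let $\W_z(r,s)$ consist of those $F\in\W_z$ that are $e^{k_+z}O(k_+^r)$ at
$\infty_+$ and $e^{k_-\bar z}O(k_-^s)$ at $\infty_-$. These are sections of a
line bundle of degree $\deg D+r+s$, subject to $\deg D-g$ linear conditions.
By the Riemann--Roch theorem, $\dim\W_z(r,s)\ge r+s+1$. If $r+s<0$, then
$(F,F)=0$, and $F=0$ by (\ref{norm}). So $\W_z(n,-n)$ is a line, and both
leading coefficients are non-zero on it.

Normalize $\psi_n\in\W_z(n,-n)$ at $\infty_+$. The coefficient $e^{\varphi_n}$
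in (\ref{asym}) is then $(\psi_n,\psi_n)>0$. The line bundles depend
real-analytically on $z$ and the dimension is constant, so $\psi_n$ is smooth
in $z$. The differences between the two sides of the equations (\ref{lin})
belong to $\W_z(n,-n-1)$ and $\W_z(n-1,-n)$, hence vanish. This gives
(\ref{phi}). By d) and uniqueness, $\psi_n(z+\gamma)=\chi_\gamma\psi_n(z)$, so
the $\varphi_n$ are periodic.
\end{proof}

For the second part, start with a solution and take $\Gamma$, $D$, $\psi_n$
and the multipliers $\chi_\gamma(P)$ from Theorem \ref{curve}. We have to
construct $\Omega$, $C$ and $\mathcal S$. Until (\ref{W}) is established,
$\W_z$ denotes the linear span of the functions $\psi_n(z,\cdot)$, $n\in\ZZ$.
Put $\psi_n^*=e^{-\varphi_n}\psi_n^\sigma$. Near $\infty_+$ and $\infty_-$
respectively,
\begin{equation}\label{dual}
\psi_n^*=k_+^{-n}e^{-k_+z}\bigl(1+O(k_+^{-1})\bigr),\qquad
\psi_n^*=e^{-\varphi_n}(-k_-)^{n}e^{-k_-\bar z}\bigl(1+O(k_-^{-1})\bigr).
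\end{equation}

We use a version of the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov
\cite{GO}. Formula (\ref{prim}), applied to $j_N(\psi(P),\psi(\sigma Q))$,
defines the function
\begin{equation}\label{S}
S_N(P,Q)=\Bigl(1-\frac{\chi_\gamma(P)}{\chi_\gamma(Q)}\Bigr)^{-1}
\int_z^{z+\gamma}\bigl(\psi_N(P)\psi^*_{N-1}(Q)\,dz
+V_{N-1}\psi_{N-1}(P)\psi_N^*(Q)\,d\bar z\bigr).
\end{equation}
It does not depend on $\gamma$, and by (\ref{dj})
\begin{equation}\label{Sdiff}
S_N-S_{N+1}=\psi_N(P)\psi_N^*(Q).
\end{equation}
When one argument stays in a compact part of $\Sigma$ away from
$D+\sigma D$, we have
\begin{equation}\label{Sest}
S_N=\begin{cases}
e^{-k_+z}\,O(k_+^{1-N}),&Q\to\infty_+,\\
e^{-k_-\bar z}\,O(k_-^{N}),&Q\to\infty_-,\\
e^{k_+z}\,O(k_+^{N}),&P\to\infty_+.
\end{cases}
\end{equation}
To see this, let $\gamma_1,\gamma_2$ be a basis of $\Lambda$. Choose $\gamma$
among $\pm\gamma_1,\pm\gamma_2$ so that the exponential in the integrand
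decays along the segment $[z,z+\gamma]$ at a rate at least $c|k_\pm|$, with
$c>0$ depending only on $\Lambda$. The prefactor in (\ref{S}) then tends to
$1$, and (\ref{asym}), (\ref{dual}) give (\ref{Sest}).

By (\ref{Sdiff}) and (\ref{Sest}), the Laurent expansions of $S_N$ in $Q$,
with the exponential factored out, are
\begin{equation}\label{Sexp}
S_N=\sum_{m\ge N}\psi_m(P)\psi_m^*(Q)\ \ \mbox{at }\infty_+,\qquad
S_N=-\sum_{m<N}\psi_m(P)\psi_m^*(Q)\ \ \mbox{at }\infty_- .
\end{equation}

For $Q=P$ the form in (\ref{S}) is closed and periodic. Its integral is
$\alpha\gamma+\beta\bar\gamma$, where
$\alpha=\langle\psi_N\psi^*_{N-1}\rangle$ and
$\beta=\langle V_{N-1}\psi_{N-1}\psi_N^*\rangle$. These are meromorphic
functions on $\Gamma$, independent of $N$ by (\ref{dj}). At $\infty_+$ we have
$\alpha\sim k_+$, $\beta\to0$, and at $\infty_-$ we have $\alpha\to0$,
$\beta\sim-k_-$. Fix $\gamma\ne0$ and define, as in \cite{Kr89},
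$$
\Omega=-\frac{d\log\chi_\gamma}{\alpha\gamma+\beta\bar\gamma}.
$$
This differential has simple poles at $\infty_\pm$ with residues $\pm1$.
Formula (\ref{S}) shows that for generic $P$
\begin{equation}\label{resS}
\res_{Q=P}S_N(P,Q)\,\Omega(Q)=-1 .
\end{equation}

Multiply $S_N$ by local equations of $D$ in $P$ and of $\sigma D$ in $Q$. The
product is holomorphic wherever $\chi(P)\ne\chi(Q)$, that is, outside the
diagonal and a discrete subset of $\Sigma\times\Sigma$. At generic points of
the diagonal it has a simple pole. Isolated singularities in two variables are
removable, so the product has no singularity other than a simple pole along
the diagonal. By (\ref{resS}), the zeros of $\Omega$ are bounded by
$D+\sigma D$. Thus (\ref{div}) defines an effective divisor $C$ on $\Sigma$.

\begin{lem}\label{span}
We have $\B_z(D-C)\subset\W_z$ and
$(\psi_n,\psi_m)=e^{\varphi_n}\delta_{nm}$.
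\end{lem}

\begin{proof}
Let $F\in\B_z(D-C)$ and let $P$ be generic. The differential
$S_0(P,Q)F(Q)\Omega(Q)$ is meromorphic on $\Gamma$, with poles only at $P$ and
$\infty_\pm$. The residue theorem and (\ref{Sexp}) give
$$
F(P)=\sum_{m\ge0}\psi_m(P)\res_{\infty_+}F\psi_m^*\Omega
-\sum_{m<0}\psi_m(P)\res_{\infty_-}F\psi_m^*\Omega .
$$
Both sums are finite by (\ref{dual}). This proves the inclusion.

Put $R_{nm}=\res_{\infty_+}\psi_n\psi_m^*\Omega$. It vanishes for $m>n$. Let
$N<n$, and integrate $S_N(P,Q)\psi_n(Q)\Omega(Q)$ over a fixed small circle
around $\infty_+$, with $P$ inside. By the last line of (\ref{Sest}),
$$
\sum_{m=N}^{n}R_{nm}\psi_m(P)-\psi_n(P)=e^{k_+z}O(k_+^N),\qquad P\to\infty_+ .
$$
So $R_{nm}=\delta_{nm}$ for $m>N$, and $N$ is arbitrary.
\end{proof}

\begin{lem}\label{pos}
The form $\nu=\Omega/2\pi i$ is non-negative on $\GR$. The divisor $C$ is
$\sigma$-invariant and does not meet $\GR$. For all $F\in\W_0$,
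\begin{equation}\label{bessel}
\int_{\GR}|F|^2\nu\le(F,F).
\end{equation}
\end{lem}

\begin{proof}
Let $G\in\B_0(D-C)$ and $F\in\W_0$. The differential $GF^\sigma\Omega$ is
holomorphic on $\Sigma$, so $(G,F)=\int_{\GR}G\bar F\nu$. By Lemma \ref{span},
$G\in\W_0$ and $(\cdot,\cdot)$ is a scalar product on $\W_0$. Hence
\begin{equation}\label{CS}
\int_{\GR}|G|^2\nu\ge0,\qquad
\Bigl|\int_{\GR}G\bar F\nu\Bigr|^2\le(F,F)\int_{\GR}|G|^2\nu .
\end{equation}
The set $\GR$ is a union of analytic circles, and each component of its
complement contains one of $\infty_\pm$. By Runge's theorem, $\B_0(D-C)$ is
dense among continuous sections of $\mathcal O(D-C)$ over $\GR$. So (\ref{CS})
holds for all such sections $G$.

The first inequality gives $\nu\ge0$. In particular $\nu$ is real on $\GR$, so
its divisor is $\sigma$-invariant, and $\sigma C=C$. In the second inequality
take $G=\zeta F$, where $0\le\zeta\le1$ is continuous and vanishes near
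$C\cap\GR$. We get $\int\zeta|F|^2\nu\le(F,F)$, and (\ref{bessel}) follows.

Let $P\in\GR$. By Lemma \ref{uc} and the definition of $D$, some
$\psi_n(0,\cdot)$ has order exactly $-D(P)$ at $P$. Then
$\psi_n\psi_n^\sigma\Omega$ has order $-C(P)$ there. It is integrable along
$\GR$ by (\ref{bessel}), so $C(P)=0$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Conditions a) and b) hold by Theorem \ref{curve} and Lemma \ref{pos}. Let
$\mathcal S_z\subset\mathcal J$ be the space of jets of elements of $\W_z$.
For any linear functional $l$ on $\mathcal J$, the sequence
$l([\psi_n(z,\cdot)])$ is a wave. By Lemma \ref{uc}, if $l$ annihilates
$\mathcal S_z$ for one $z$, it does so for all $z$. Hence
$\mathcal S_z=\mathcal S$ does not depend on $z$. The inclusion in Lemma
\ref{span} now shows that $\W_z$ is the space (\ref{W}).

Comparing (\ref{norm}) with (\ref{bessel}), we get $q\ge0$ on $\mathcal S$.
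For large $r$, the functions in $\B_0(D)$ with poles of order at most $r$ at
$\infty_\pm$ form a space of dimension $\deg D+2r+1-g$, which maps onto
$\mathcal J$. Its intersection with $\W_0$ is spanned by the $2r+1$ functions
$\psi_n$, $|n|\le r$. So the codimension of $\mathcal S$ is
$\deg D-g=\frac12\deg C$. This proves c).

Finally, $\chi_\gamma=\psi_0(\gamma,\cdot)$ has the asymptotics required in
d), and $\chi_\gamma\W_0=\W_\gamma$ gives $\chi_\gamma\mathcal S=\mathcal S$.
Our $\psi_n$ belong to $\W_z$ and have the form (\ref{asym}). So the solution
constructed from these data is the given one.
\end{proof}

\paragraph{Remark}
If $C=0$, there are no glueing conditions, $\deg D=g$, and the solution is
given by Krichever's formula \cite{Kr81}
\begin{equation}\label{theta}
V_n=c\,\frac{\theta(\mathbf x+\mathbf W)\,\theta(\mathbf x-\mathbf W)}
{\theta(\mathbf x)^2},\qquad
\mathbf x=z\mathbf U_++\bar z\mathbf U_-+n\mathbf W+\mathbf x_0 .
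\end{equation}
Here $\mathbf U_\pm$ are tangent to the Abel image of $\Gamma$ at
$\infty_\pm$, and $\pm\mathbf W$ is the Abel image of $\infty_+-\infty_-$.

\section{Remarks on commuting difference operators}

In this section $V_n$ is any smooth positive double-periodic solution of
(\ref{toda}). We first show that the boundedness which we did not assume holds
automatically.

\begin{cor}
There is a constant $c>0$ such that $c\le V_n(z)\le c^{-1}$ for all $n$ and
$z$.
\end{cor}

\begin{proof}
Allowing a pole of high order at $\infty_-$, choose $h_\pm\in\B_0(-C)$ with
$h_\pm\sim k_+^{\pm1}$ at $\infty_+$. The residue theorem on $\Gamma_+$ gives
$$
e^{\varphi_{n+1}}=\int_{\GR}h_+\psi_n\bar\psi_{n+1}\,\nu,\qquad
e^{\varphi_{n}}=\int_{\GR}h_-\psi_{n+1}\bar\psi_{n}\,\nu .
$$
By (\ref{norm}), $\int|\psi_n|^2\nu\le e^{\varphi_n}$ for all $z$. The
Cauchy--Schwarz inequality yields $V_n^{\pm1}\le\max_{\GR}|h_\pm|^2$.
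\end{proof}

\begin{cor}\label{ring}
The ring $\CC+\B_0(-C)$ is isomorphic to a ring of difference operators in
$n$, with coefficients depending on $z$, which commute with
$$
\p-e^{\p_n}-(\p\varphi_n)\qquad\mbox{and}\qquad \pb+V_{n-1}e^{-\p_n}.
$$
For all sufficiently large $r$ and $s$ it contains an operator whose extreme
shifts are $e^{r\p_n}$ and $e^{-s\p_n}$.
\end{cor}

\begin{proof}
A function $h$ in this ring preserves $\W_z$. If it has poles of orders $r,s$
at $\infty_+,\infty_-$, then
$h\psi_n=\sum_{m=-s}^{r}c_m(n,z)\psi_{n+m}=(L_h\psi)_n$, with
$c_rc_{-s}\ne0$. The functions $\psi_n(z,\cdot)$ are linearly independent, so
a difference operator annihilating $\psi$ is zero. This proves that
$h\mapsto L_h$ is an injective homomorphism and that the commutators vanish.
All large $r,s$ occur by the Riemann--Roch theorem.
\end{proof}

\begin{cor}
Let $x_n(t)$, $n\in\ZZ$, be a real solution of the Toda chain
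$$
\ddot x_n=e^{x_{n+1}-x_n}-e^{x_n-x_{n-1}}
$$
such that all differences $x_{n+1}-x_n$ have a common period $T$ in $t$. Then
the Lax operator $L=e^{\p_n}+\dot x_n+e^{x_n-x_{n-1}}e^{-\p_n}$ is finite-gap.
\end{cor}

\begin{proof}
Put $t=z+\bar z$ and $\Lambda=\frac T2\ZZ+i\ZZ$. Then $V_n=e^{x_{n+1}-x_n}$
solves (\ref{toda}), and $\varphi_n-x_n$ is a linear function of $t$
independent of $n$. The operator $\p-\pb$ maps waves to waves with the same
multiplier, so $(\p-\pb)\psi=E(P)\psi$ for some function $E$ on $\Sigma$. By
(\ref{lin}) this means $L\psi=(E+\mathrm{const})\psi$. Hence $L$ commutes with
all the operators of Corollary \ref{ring}. Those with $r\ne s$ are not
polynomials in $L$.
\end{proof}

The function $E$ has simple poles at $\infty_\pm$ and no others, so in this
case $\Gamma$ is a two-sheeted covering of the $E$-plane. The corollary
applies, in particular, to every travelling wave
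$x_{n+1}-x_n=f(n-ct)$, $c\ne0$, whose profile has an arbitrary real period.

\section*{Appendix A. The unitary frame}

We begin with a slightly more general form of Lemma \ref{uc}. Its proof uses
the logarithmic convexity method of Agmon and Nirenberg \cite{AN}.

\medskip\noindent{\bf Lemma A.1} {\it Let $\psi$ be a solution of (\ref{lin})
with values in a Hilbert space, defined on the universal covering of a
punctured disc $0<|z-z_0|<R$. Suppose that one turn around $z_0$ multiplies
$\psi$ by a unitary operator $M$, and that $\|\psi_n\|\to0$ as $z\to z_0$ for
every $n$. Then $\psi=0$.}

\begin{proof}
Integrating (\ref{lin}) along radii, we get by induction on $m$ that
$\|\psi_n\|=O(|z-z_0|^m)$ for all $m$ and $n$. Put $z-z_0=e^{-s+i\vartheta}$
and regard $\Xi=(a,b)$ as a function of $s$ with values in $L^2(0,2\pi)$.
Equation (\ref{dirac}) becomes
$$
\Xi'=A\Xi+B(s)\Xi,\qquad A=\mathrm{diag}(i\p_\vartheta,-i\p_\vartheta),\qquad
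\|B(s)\|=O(e^{-s}).
$$
The operator $A$ is symmetric on functions with
$\Xi(\vartheta+2\pi)=M\Xi(\vartheta)$. Suppose $\Xi(s_0)\ne0$. As long as
$\Xi\ne0$, the ratio $\rho=\langle A\Xi,\Xi\rangle/\|\Xi\|^2$ satisfies
$$
\rho'=\frac{2\|(A-\rho)\Xi\|^2+2\,\mathrm{Re}\langle(A-\rho)\Xi,B\Xi\rangle}
{\|\Xi\|^2}\ge-\frac12\|B\|^2 .
$$
So $\rho$ is bounded below for $s\ge s_0$, and so is
$(\log\|\Xi\|)'\ge\rho-\|B\|$. Thus $\Xi$ does not vanish for $s\ge s_0$ and
decays at most exponentially in $s$. This is a contradiction.
\end{proof}

Lemma \ref{uc} is the scalar case with $M=1$ and $R$ arbitrarily large.

\begin{proof}[Proof of Proposition \ref{frame}]
In the variables $f_n=e^{-\varphi_n/2}\psi_n$, system (\ref{lin}) reads
\begin{equation}\tag{A1}\label{A1}
df_n=\sqrt{V_n}\,f_{n+1}\,dz-\sqrt{V_{n-1}}\,f_{n-1}\,d\bar z
+\tfrac12(\p\varphi_n\,dz-\pb\varphi_n\,d\bar z)f_n .
\end{equation}
Its matrix is skew-Hermitian and has zero curvature. The difficulty is that it
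is not known to be bounded.

{\it a) Bounds along a subsequence.} By (\ref{toda}), $\Delta V_n\ge-8V_n^2$.
The Heinz estimate \cite[Lemma 4.3.2]{MS} says that there are absolute
constants $\varepsilon_0,c_0>0$ with the following property. If $V\ge0$
satisfies this inequality in a disc of radius $r$ and $\int V<\varepsilon_0$,
then $V\le c_0r^{-2}$ at the centre.

The measures $V_n\,d^2z$ on the torus all have the same mass. Choose
$n_j\to+\infty$ and $m_j\to-\infty$ along which they converge weakly. The two
limits have finitely many atoms of mass at least $\varepsilon_0$. Let
$Z\subset\CC$ be the preimage of this finite set. Then $V_{n_j}$ and $V_{m_j}$
are bounded on compact subsets of $\CC\setminus Z$, uniformly in $j$.

{\it b) Transport along paths in $\CC\setminus Z$.} Let $f$ solve (\ref{A1})
along such a path, with bounded $\ell^2$-norm. The derivative of
$\sum_{m_j<n\le n_j}|f_n|^2$ is
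$O(|f_{n_j}f_{n_j+1}|+|f_{m_j}f_{m_j+1}|)$. It is bounded and tends to zero
pointwise, so $\|f\|$ is constant. This proves (ii), and also the uniqueness
of bounded solutions with given initial value.

For existence, truncate the matrix and the initial vector to $m_j<n\le n_j$.
The truncated solutions $f^{(j)}$ have constant norm and equicontinuous
components. Every limit point is a bounded solution of (\ref{A1}), so
$f^{(j)}\to f$ componentwise. The norms converge too, hence $f^{(j)}\to f$ in
$\ell^2$ at each point of the path. The resulting transport operator is
unitary, since the path can be reversed.

{\it c) Homotopy invariance.} The curvature of the truncated system has only
two non-zero entries. They are the extreme diagonal ones, equal up to sign to
$V_{n_j}\,dz\wedge d\bar z$ and $V_{m_j}\,dz\wedge d\bar z$. Consider a smooth
homotopy in $\CC\setminus Z$ with fixed ends. By the formula for the variation
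of parallel transport, the final value of $f^{(j)}$ changes by at most
$$
\mathrm{const}\iint\bigl(|f^{(j)}_{n_j}|+|f^{(j)}_{m_j+1}|\bigr),
$$
where the integral is over the parameter square. The integrand is bounded, and
tends to zero by the $\ell^2$-convergence in b). So the transport depends only
on the homotopy class.

We obtain a unitary fundamental matrix $\Phi(z)$ on the universal covering of
$\CC\setminus Z$. Let $\e_n\in\mathcal H=\ell^2$ be $e^{\varphi_n/2}$ times
its $n$-th row. By (\ref{A1}), each $\e_n$ is locally Lipschitz in norm, hence
smooth, and $\e$ satisfies (\ref{lin}).

{\it d) Removal of $Z$.} A turn around $z_0\in Z$ multiplies $\e$ by a
constant unitary operator $M$. For fixed $n$, the norm of $d\e_n$ is bounded
near $z_0$ by (\ref{lin}). Integrating over small circles gives
$\|(M-1)\e_n\|=O(|z-z_0|)$. Lemma A.1, applied to $(M-1)\e$, shows that $M=1$.

So $\e$ is single-valued. Each $\e_n$ is Lipschitz near $Z$ and extends across
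it, and the extension is smooth by (\ref{lin}). The vectors $\e_n(z_0)$ are
still complete. Indeed, if $h$ is orthogonal to all of them, the wave
$\langle\e_n,h\rangle$ is zero by Lemma \ref{uc}, and so $h=0$.

Finally, $\Phi(z+\gamma)$ is another unitary fundamental matrix. By
uniqueness, $\e(z+\gamma)=M_\gamma\e(z)$ with $M_\gamma$ constant and unitary,
and $\gamma\mapsto M_\gamma$ is a representation.
\end{proof}

\section*{Appendix B. Examples}

{\it Genus one.} Let $\wp$ have half-periods $\omega>0$ and
$\omega'\in i\mathbf R$, and let $0<\eta<2\omega$. Toda's cnoidal wave
$$
V_n=\wp(\eta)-\wp(z+\bar z+n\eta+\omega')
$$
is a positive solution of (\ref{toda}). It is cyclic only if $\eta/\omega$ is
rational. Up to normalization, it is the off-diagonal coefficient of the
square of the difference Lam\'e operator with $\ell=1$.

{\it Genus two.} For $P\in\Gamma_+$ let $\Omega_P$ be the differential with
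simple poles at $P,\sigma P$ for which $\Omega_P/2\pi i$ is the harmonic
measure on $\GR$ seen from $P$. Take $\Omega=\Omega_{\infty_+}$ and $C=0$, and
let $D$ consist of the zeros of $\Omega$ in $\Gamma_+$. Then conditions a)--c)
hold, and (\ref{theta}) is a smooth positive solution on $\CC$. Suppose that
$g=2$ and the divisor $\infty_++\infty_-$ is not canonical. Then
$z\mapsto z\mathbf U_++\bar z\mathbf U_-$ covers a real two-dimensional
subtorus of the Jacobian, so the solution is double-periodic. For generic
$\infty_+$ the point $\mathbf W$ has infinite order.

{\it A glueing condition.} Suppose that on the curve of Theorem \ref{curve} a
point $Q\in\Gamma_+$ has a unitary multiplier. For small $\delta>0$ put
$$
\Omega=\Omega_{\infty_+}-\delta\,\Omega_Q,\qquad C=Q+\sigma Q,\qquad
\mathcal S=\{[F]:F(Q)=F(\sigma Q)\},
$$
and let $D$ consist of the zeros of $\Omega$ in $\Gamma_+$. Then
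$q([F])=\delta|F(Q)|^2$, and a)--d) hold. The new solution has the
square-summable wave $\psi_n(z,Q)$, that is, a soliton which stays in a
bounded part of the chain.

Such a point $Q$ exists in the first example when $\eta=\omega$. There
$\Gamma_+$ is the complement of two bands in the $E$-plane, symmetric about
the centre of the gap. The functions $\log|\chi_\gamma|$ are harmonic, vanish
on the bands and are real-linear in $E$ up to a bounded term. So they are odd
under this symmetry and vanish at the centre.

\begin{thebibliography}{99}

\bibitem{Mum} D.~Mumford, An algebro-geometric construction of commuting
operators and of solutions to the Toda lattice equation, Korteweg--de Vries
equation and related non-linear equations, Proc. Int. Symp. on Algebraic
Geometry (Kyoto, 1977), 115--153.

\bibitem{Kr78} I.~Krichever, Algebraic curves and non-linear difference
equations, Russian Math. Surveys {\bf 33}:4 (1978) 255--256.

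\bibitem{KZ} I.~Krichever and A.~Zabrodin, Spin generalization of the
Ruijsenaars--Schneider model, the non-abelian 2D Toda chain, and
representations of the Sklyanin algebra, Russian Math. Surveys {\bf 50}:6
(1995) 1101--1150.

\bibitem{Z} A.~Zabrodin, On the spectral curve of the difference Lam\'e
operator, Int. Math. Res. Notices (1999) 589--614.

\bibitem{NV} S.~Novikov and A.~Veselov, Exactly solvable two-dimensional
Schr\"odinger operators and Laplace transformations, Amer. Math. Soc. Transl.
(2) {\bf 179} (1997) 109--132; arXiv:math-ph/0003008.

\bibitem{Kr81} I.~Krichever, The periodic non-abelian Toda chain and its
two-dimensional generalization, appendix to B.~Dubrovin, Theta functions and
non-linear equations, Russian Math. Surveys {\bf 36}:2 (1981) 11--92.

\bibitem{DKN} B.~Dubrovin, I.~Krichever and S.~Novikov, The Schr\"odinger
equation in a periodic field and Riemann surfaces, Soviet Math. Dokl.
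{\bf 17} (1976) 947--951.

\bibitem{Kr89} I.~Krichever, Spectral theory of two-dimensional periodic
operators and its applications, Russian Math. Surveys {\bf 44}:2 (1989)
145--225.

\bibitem{PS} U.~Pinkall and I.~Sterling, On the classification of constant
mean curvature tori, Ann. of Math. {\bf 130} (1989) 407--451.

\bibitem{Hit} N.~Hitchin, Harmonic maps from a 2-torus to the 3-sphere,
J. Differential Geom. {\bf 31} (1990) 627--710.

\bibitem{Bob} A.~Bobenko, All constant mean curvature tori in $R^3$, $S^3$,
$H^3$ in terms of theta-functions, Math. Ann. {\bf 290} (1991) 209--245.

\bibitem{BPW} J.~Bolton, F.~Pedit and L.~Woodward, Minimal surfaces and the
affine Toda field model, J. reine angew. Math. {\bf 459} (1995) 119--150.

\bibitem{Bur} F.~Burstall, Harmonic tori in spheres and complex projective
spaces, J. reine angew. Math. {\bf 469} (1995) 149--177.

\bibitem{McI} I.~McIntosh, A construction of all non-isotropic harmonic tori
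in complex projective space, Internat. J. Math. {\bf 6} (1995) 831--879.

\bibitem{KN} I.~Krichever and N.~Nekrasov, Novikov--Veselov symmetries of the
two-dimensional $O(N)$ sigma model, SIGMA {\bf 18} (2022) 006;
arXiv:2106.14201.

\bibitem{DKV} P.~Deift, T.~Kriecherbauer and S.~Venakides, Forced lattice
vibrations, I and II, Comm. Pure Appl. Math. {\bf 48} (1995);
arXiv:math/9409210.

\bibitem{BPP} C.~Bohle, F.~Pedit and U.~Pinkall, The spectral curve of a
quaternionic holomorphic line bundle over a 2-torus, Manuscripta Math.
{\bf 130} (2009) 311--352; arXiv:0904.2475.

\bibitem{Sch} M.~U.~Schmidt, A proof of the Willmore conjecture,
arXiv:math/0203224.

\bibitem{DN} B.~Dubrovin and S.~Natanzon, Real theta-function solutions of the
Kadomtsev--Petviashvili equation, Math. USSR Izv. {\bf 32} (1989) 269--288.

\bibitem{GO} P.~Grinevich and A.~Orlov, Virasoro action on Riemann surfaces,
Grassmannians, $\det\pb_j$ and Segal--Wilson $\tau$-function, in: Problems of
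Modern Quantum Field Theory, Springer, 1989, 86--106.

\bibitem{AN} S.~Agmon and L.~Nirenberg, Lower bounds and uniqueness theorems
for solutions of differential equations in a Hilbert space, Comm. Pure Appl.
Math. {\bf 20} (1967) 207--229.

\bibitem{MS} D.~McDuff and D.~Salamon, $J$-holomorphic Curves and Symplectic
Topology, AMS Colloquium Publications {\bf 52}, 2004.

\end{thebibliography}

\end{document}
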